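# The imprimitive quaternionic reflection groups of rank two, via real root systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification of the finite irreducible imprimitive quaternionic reflection groups of rank two, including all coincidences in the list. The non-diagonal reflections of such a group form a regular polygon or a root system in $\mathbb R^4$. The diagonal reflections are then read off from its real reflection group. The coincidences are congruences of root systems in $\mathbb R^5$.

## 1. The theorem

### Notation

Identify $\mathbb H$ with $\mathbb R^4$, with inner product $\langle x,y\rangle=\operatorname{Re}(x\bar y)$. Let $S$ be the group of unit quaternions, and put $\zeta=\frac12(1+i+j+k)$. We use the following subgroups of $S$:

- the group $C_m$ of complex $m$-th roots of unity;
- the dicyclic group $\mathcal D_n=C_{2n}\cup C_{2n}j$, with $Q_8=\mathcal D_2$;
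- the binary polyhedral groups $\mathcal T=\langle Q_8,\zeta\rangle$, $\mathcal O\supset\mathcal T$ and $\mathcal I\supset\mathcal T$, of orders $24$, $48$ and $120$.

We also put $L_{p,q}=C_{2p}\cup C_{2q}\,j$.

A *reflection* is an element $g\in GL_2(\mathbb H)$ of finite order with $\operatorname{rank}(g-I)=1$. A *reflection group* is a finite group generated by reflections. An *isomorphism of reflection groups* is a group isomorphism that maps the reflections onto the reflections. Conjugate reflection groups are isomorphic in this sense.

Let $N$ be the group of unitary monomial $2\times2$ matrices over $\mathbb H$, and put

$$M_x=\begin{pmatrix}0&x\\ \bar x&0\end{pmatrix}\qquad(x\in\mathbb H).$$

The reflections in $N$ are the $M_b$ with $b\in S$, together with $\operatorname{diag}(h,1)$ and $\operatorname{diag}(1,h)$ for $h\ne1$ of finite order.

Following Waldron [W1], a *canonical form* is a reflection group $G\subset N$ that contains $M_1$. Its *label* is the pair $(L,H)$ given by

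$$L=\{b: M_b\in G\},\qquad H=\{h:\operatorname{diag}(h,1)\in G\}.$$

We put $K=\langle L\rangle$. Since $M_1$ interchanges $\operatorname{diag}(h,1)$ and $\operatorname{diag}(1,h)$, the label determines all reflections of $G$. So we may write $G=G(L,H)$. Two canonical forms are *equivalent* if they are conjugate in $N$.

### Statement

In the table, a Coxeter type denotes a fixed root system of that type, consisting of unit quaternions and containing $1$. Juxtaposition means orthogonal union, and $W$ is the real reflection group of $L$. The group $K$ is given up to conjugacy in $S$, and $d=\gcd(p,q)$.

| $L$ | $\lvert L\rvert$ | $\lvert W\rvert$ | $K$ | possible $H$ |
|---|---|---|---|---|
| $C_m$, $m\ge1$ | $m$ | | $C_m$ | $C_r$, for $r$ dividing $m$ |
| $L_{p,q}$, $p>q\ge1$ | $2p+2q$ | $4pq$ | $\mathcal D_{\operatorname{lcm}(p,q)}$ | $C_d$; also $C_{2d}$ if $pq/d^2$ is odd |
| $L_{n,n}=\mathcal D_n$, $n\ge2$ | $4n$ | $4n^2$ | $\mathcal D_n$ | $C_n$, $C_{2n}$, $\mathcal D_n$; also $\mathcal D_{n/2}$ if $n\ge4$ is even |
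| $\mathsf A_3$ | 12 | 24 | $\mathcal T$ | $1$, $C_2$ |
| $\mathsf D_4=\mathcal T$ | 24 | 192 | $\mathcal T$ | $Q_8$, $\mathcal T$ |
| $\mathsf A_3\mathsf A_1$ | 14 | 48 | $\mathcal O$ | $1$ |
| $\mathsf B_3$ | 18 | 48 | $\mathcal O$ | $1$ |
| $\mathsf B_3\mathsf A_1$ | 20 | 96 | $\mathcal O$ | $C_2$ |
| $\mathsf B_4$ (standard coordinates) | 32 | 384 | $\mathcal O$ | $Q_8$ |
| $\mathsf F_4=\mathcal O$ | 48 | 1152 | $\mathcal O$ | $\mathcal T$, $\mathcal O$ |
| $\mathsf A_4$ | 20 | 120 | $\mathcal I$ | $1$, $C_2$ |
| $\mathsf H_3$ | 30 | 120 | $\mathcal I$ | $1$ |
| $\mathsf H_3\mathsf A_1$ | 32 | 240 | $\mathcal I$ | $C_2$ |
| $\mathsf H_4=\mathcal I$ | 120 | 14400 | $\mathcal I$ | $\mathcal I$ |

**Theorem.**

**(a)** *Every irreducible imprimitive reflection group on $\mathbb H^2$ is conjugate to a canonical form. Each pair $(L,H)$ in the table is the label of a canonical form, and every canonical form is equivalent to exactly one of these.*

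**(b)** *The group $G(L,H)$ has order $2|K||H|$ and contains $|L|+2|H|-2$ reflections. All groups in the table are irreducible except $G(C_1,1)$ and $G(C_2,1)$.*

**(c)** *The following groups are conjugate in $U_2(\mathbb H)$:*

1. *$G(\mathsf A_3,C_2)$ and $G(\mathsf A_3\mathsf A_1,1)$;*
2. *$G(L_{n,1},C_2)$ and $G(L_{n,2},1)$, for odd $n\ge3$;*
3. *$G(C_{2n},C_2)$ and $G(L_{n,1},1)$, for $n\ge2$;*
4. *$G(C_2,C_2)$ and $G(C_4,1)$.*

*No other two entries of the table are isomorphic as reflection groups.*

Deleting the first row, and with it items 3 and 4, gives the main theorem of [W1] (Theorem 6.1). Section 6 translates the notation. The first row consists of the Shephard–Todd groups $G(m,m/r,2)$. Item 3 appears in [Ta], and item 4 is classical.

### Previous proofs

Cohen [Co] described these groups by a finite subgroup $K\subset S$, a normal subgroup $H$, and an automorphism of $K/H$ of order at most two. His table had omissions and repetitions. I know of two corrected treatments.

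- Waldron [W1] runs through the finite groups $K$ and finds their generating subsets closed under $(a,b)\mapsto ab^{-1}a$. For $\mathcal T,\mathcal O,\mathcal I$, these subsets and the possible $H$ are reported as results of calculation. Uniqueness uses an analysis of orbits, some Diophantine equations, and an inspection of groups of small order.
- Taylor [Ta] completes Cohen's method by examining the automorphism group of each quotient $K/H$. He obtains the coincidences by determining which groups have more than one system of imprimitivity. Those systems are also computed in [W2].

### What is new

The contribution here is the proof.

- The sets $L$ are found all at once, as real root systems, without first choosing $K$.
- If $L$ is not a group, there are at most two candidates for $H$. One always occurs, and a single criterion (Lemma 2) decides the other.
- All four coincidences come from one observation: the diagonal reflections $\pm\operatorname{diag}(1,-1)$ are an extra $\mathsf A_1$ in a fifth dimension.

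The proof does not use the classification of the finite subgroups of $S$, the automorphism groups of their quotients, an enumeration of systems of imprimitivity, or a computer. It quotes only textbook facts about real root systems and the commutator subgroups of $\mathcal D_n,\mathcal T,\mathcal O,\mathcal I$. The enumeration of root systems that we need is short, and we include it.

Several ingredients are known in other settings. The quaternionic description of $O(4)$ is classical [Cx], as are the double covers of real reflection groups [Mo]. For $\mathcal T,\mathcal O,\mathcal I$ as root systems, see [Hu, §2.13] and [De]. The analogous link between $O(3)$ and complex reflection groups of rank two is surveyed in [BFI]. Lemma 1 is an easy relative of the main theorem of [SQ], and we prove it directly. The case in which $L$ is a group is essentially [W1, Lemma 4.1], which we reprove.

## 2. Root systems in $\mathbb R^4$

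For a unit vector $b$, let $s_b(x)=x-2\langle x,b\rangle b$. We call $s_b$ a *real reflection*. A *root system* is a finite set $\Phi$ of unit vectors with $s_b\Phi=\Phi$ for all $b\in\Phi$. Its group is $W=\langle s_b:b\in\Phi\rangle$.

We use the following facts from [Hu, Chapters 1 and 2].

- The only real reflections in $W$ are the $s_b$ with $b\in\Phi$.
- The span of $\Phi$ has a basis of simple roots, which meet at angles $\pi-\pi/m$ with integers $m\ge2$. The resulting Coxeter graph determines $\Phi$ up to congruence.
- The numbers of roots and the orders $|W|$ are those in the table.

Here is the enumeration in ranks 3 and 4. The graph has no cycle, because the sum of the $k$ roots on a cycle would have squared length at most $k-k=0$. So the neighbours of a node are mutually orthogonal, and the labels $m_t$ on its edges satisfy $\sum_t\cos^2(\pi/m_t)<1$.

A node of degree three therefore has labels $(3,3,3)$, which gives $\mathsf D_4$. A node of degree two has labels $(3,3)$, $(3,4)$ or $(3,5)$, which in rank three gives $\mathsf A_3,\mathsf B_3,\mathsf H_3$. A path with labels $(l,m,n)$ has Gram determinant

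$$\sin^2(\pi/l)\sin^2(\pi/n)-\cos^2(\pi/m)>0.$$

This leaves $(3,3,3)$, $(3,3,4)$, $(3,3,5)$ and $(3,4,3)$, that is, $\mathsf A_4,\mathsf B_4,\mathsf H_4,\mathsf F_4$.

Thus a root system in $\mathbb R^4$ with a component of rank at least three is one of the last eleven in the table. We call these *polyhedral*. Any other root system of rank 3 or 4 lies in the union of two orthogonal planes and meets each in a regular polygon. It is congruent to $L_{p,q}$ for exactly one pair $p\ge q\ge1$ with $p\ge2$.

In $\mathbb H$, multiplying $b\bar x+x\bar b=2\langle x,b\rangle$ on the right by $b\in S$ gives

$$s_b(x)=-b\bar xb.\tag{1}$$

Hence every finite subgroup of $S$ containing $-1$ is a root system. The groups $\mathcal T,\mathcal O,\mathcal I$ contain $1,i,j,k,\zeta$, so they are irreducible root systems of rank four. Counting roots shows that their types are $\mathsf D_4,\mathsf F_4,\mathsf H_4$.

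## 3. The set $L$

**Reduction to a canonical form.** Let $G$ be an irreducible reflection group that permutes two complementary lines of $\mathbb H^2$. Some reflection $r\in G$ interchanges them. Take $e\ne0$ in the first line and use the basis $e,re$. Then $r=\left(\begin{smallmatrix}0&c\\1&0\end{smallmatrix}\right)$, and $c=1$ because $r$ fixes a nonzero vector. The diagonal elements of $G$ have finite order, so their entries lie in $S$. Hence $M_1\in G\subset N$.

**The map to $O(4)$.** Matrix multiplication and (1) give, for $u,v,b\in S$,

$$\operatorname{diag}(u,v)\,M_x\operatorname{diag}(u,v)^{-1}=M_{ux\bar v},\qquad M_bM_xM_b^{-1}=-M_{s_b(x)}.\tag{2}$$

Define a homomorphism $\rho:N\to O(4)$ by $gM_xg^{-1}=\pm M_{\rho(g)x}$, with the plus sign exactly when $g$ is diagonal. Then

$$\rho(M_b)=s_b,\qquad \rho(\operatorname{diag}(h,1))=\lambda_h,\qquad\text{where }\lambda_h(x)=hx.$$

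The map $\rho$ is onto, because real reflections generate $O(4)$. Diagonal matrices map to determinant $1$, by connectedness, and the others map to determinant $-1$. If $ux\bar v=x$ for all $x$, then $u=v=\pm1$. Therefore $\ker\rho=\{\pm I\}$.

By (2), conjugating a canonical form by an element of $N$ moves $L$ by an isometry. The element $\operatorname{diag}(-1,1)M_b$ moves it by $s_b$, so every isometry arises. **Up to equivalence, we may therefore replace $L$ by any congruent set containing $1$.**

**Order and number of reflections.** Let $G=G(L,H)$. By (2) we have $HL=L$, so $H\subset L$. The diagonal subgroup of $G$ has index two. It is generated by the diagonal reflections and the matrices $M_bM_1=\operatorname{diag}(b,\bar b)$ with $b\in L$. Indeed, these generate a group that is normalised by $M_1$ and generates $G$ together with $M_1$.

The second diagonal entry maps this subgroup onto $K$, with kernel $\operatorname{diag}(H,1)$. Hence

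$$|G|=2|K||H|.\tag{3}$$

The number of reflections is $|L|+2(|H|-1)$, by the definition of the label.

**Lemma 1.** *Up to equivalence, $L$ is $C_m$ or a root system of rank 3 or 4. Hence we may take $L$ from the first column of the table.*

*Proof.* Suppose that $L$ spans at most a plane. We may assume $1\in L\subset\mathbb C$. Then $M_aM_1M_b=M_{ab}$ for $a,b\in L$, so $L$ is a group $C_m$.

Otherwise, (2) shows that $L\cup-L$ is a root system of rank at least three. Its Coxeter graph has no triangle, so there are orthogonal $a,b\in L$. By (2), $(M_aM_b)^2=-I$. Thus $-I\in G$, and $L=-L$. ∎

## 4. The group $H$

### 4.1. When $L$ is a group

*If $L$ is a finite subgroup of $S$, then $(L,H)$ is a label if and only if $H$ is a subgroup with $[L,L]\subset H\subset L$.*

The condition is necessary because, for $a,b\in L$, the group $G$ contains

$$\operatorname{diag}(a,\bar a)\operatorname{diag}(b,\bar b)\operatorname{diag}(ba,\overline{ba})^{-1}=\operatorname{diag}(aba^{-1}b^{-1},1).$$

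Conversely, suppose that it holds, and consider the group of monomial matrices whose nonzero entries lie in $L$. Multiplying the two nonzero entries defines a homomorphism to the abelian group $L/H$. The reflections in its kernel are exactly those prescribed by $(L,H)$. They therefore generate a canonical form with that label.

The commutator subgroups of $C_m,\mathcal T,\mathcal O,\mathcal I$ are $1,Q_8,\mathcal T,\mathcal I$. This gives those four rows.

The commutator subgroup of $\mathcal D_n$ is $C_n$. The quotient has order four and is cyclic exactly when $n$ is odd. So $H$ is $C_n$, $C_{2n}$ or $\mathcal D_n$, or else $n$ is even and $H$ is one of

$$\langle C_n,j\rangle=\mathcal D_{n/2},\qquad \langle C_n,e^{\pi i/n}j\rangle.$$

Conjugation by $\operatorname{diag}(u,u)$ with $u=e^{\pi i/(2n)}$ preserves $L$ and interchanges these two choices. For $n=2$, taking $u=\zeta$ shows that both are equivalent to the choice $C_4$. This gives the row $\mathcal D_n$.

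### 4.2. When $L$ is not a group

For a root system $L$ containing $1$, define the groups

$$H_0=\{h\in S:\lambda_h\in W\},\qquad \Lambda=\{h\in S:hL=L\}.$$

Clearly $H_0\subset\Lambda\subset L$.

**Lemma 2.** *The group $\rho^{-1}(W)$ is a canonical form with label $(L,H_0)$. Every label $(L,H)$ satisfies $H_0\subset H\subset\Lambda$. If $[\Lambda:H_0]=2$ and $u\in\Lambda\setminus H_0$, then $(L,\Lambda)$ is a label if and only if the coset $\lambda_uW$ contains no real reflection.*

*Proof.* Every label $(L,H)$ has $H\subset\Lambda$, since $HL=L$. Now let $H$ be any subgroup of $\Lambda$. The matrices $M_b$ ($b\in L$) and $\operatorname{diag}(h,1)$ ($h\in H$) generate a group containing $M_1M_{-1}=-I$. This group is therefore $\rho^{-1}(\Gamma)$, where $\Gamma=\lambda_HW$. Here $\Gamma$ is a finite group, because $\lambda_H$ normalises $W$.

So $\rho^{-1}(\Gamma)$ is a canonical form, and it is the only one that could have label $(L,H)$. Its actual label is

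$$\bigl(\{b\in S:s_b\in\Gamma\},\ \{h\in S:\lambda_h\in\Gamma\}\bigr).\tag{4}$$

The second entry always contains $H_0$. For $H=H_0$ we have $\Gamma=W$, and (4) is $(L,H_0)$.

In the last assertion, take $H=\Lambda$, so that $\Gamma=W\sqcup\lambda_uW$. The first entry of (4) is $L$ exactly when $\lambda_uW$ contains no real reflection. In that case the second entry both contains $\Lambda$ and is contained in it. ∎

We apply the lemma to the remaining rows.

**The systems $L_{p,q}$ with $p>q$.** Left multiplication by a unit in $\mathbb Cj$ interchanges the planes $\mathbb C$ and $\mathbb Cj$, which contain different numbers of roots. Hence $\Lambda=C_{2p}\cap C_{2q}=C_{2d}$.

The group $W$ is the product of two dihedral groups, one on each plane. Their rotations are the left multiplications by $C_p$ and $C_q$. Hence $H_0=C_p\cap C_q=C_d$.

Take $u=e^{\pi i/d}$. An element of $\lambda_uW$ is a real reflection exactly when it is the identity on one plane and reverses orientation on the other. The two dihedral factors can be chosen independently. So such an element exists exactly when $u\in C_p$ or $u\in C_q$, that is, when $p/d$ or $q/d$ is even. Thus $C_{2d}$ occurs exactly when $pq/d^2$ is odd.

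**The system $\mathsf B_4$.** Here $W$ is the group of signed permutations of $1,i,j,k$, so $Q_8\subset H_0$. The roots fall into two $W$-orbits, namely $Q_8$ and an orbit of size 24. Every isometry of $L$ therefore preserves $Q_8$. So $\Lambda\subset Q_8$, and $H=Q_8$.

**The other seven systems.** We first show that $\Lambda=\{\pm1\}$. If $u\in S$ is not real, then $\lambda_u$ has two non-real eigenvalues, each of multiplicity two. No isometry of $L$ has this property:

- Six of the systems have a component of rank three. An isometry preserves the line orthogonal to that component, so it has a real eigenvalue.
- The isometries of $\mathsf A_4$ are the maps $\pm w$ with $w\in W=\operatorname{Sym}(5)$ [Bo, Planche I]. Their non-real eigenvalues are simple, since $w$ has at most one cycle of length greater than two.

Let $k$ be the largest dimension of the $(-1)$-eigenspace of an involution in $W$. Then $-1\in W$ exactly when $k=4$. If $k<4$, then $-W$ contains a real reflection exactly when $k=3$.

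We have $k=2$ for $\mathsf A_3$ and $\mathsf A_4$, attained by double transpositions. We have $k=3$ for $\mathsf B_3$ and $\mathsf H_3$, because the cube and the icosahedron are centrally symmetric. A factor $\mathsf A_1$ adds one to $k$. Lemma 2 now gives:

| $k$ | $L$ | $H$ |
|---|---|---|
| 2 | $\mathsf A_3$, $\mathsf A_4$ | $1$ or $C_2$ |
| 3 | $\mathsf B_3$, $\mathsf H_3$, $\mathsf A_3\mathsf A_1$ | $1$ |
| 4 | $\mathsf B_3\mathsf A_1$, $\mathsf H_3\mathsf A_1$ | $C_2$ |

### 4.3. Completion of part (a)

The column $K$ is clear when $L$ is a group or $L=L_{p,q}$. In the other eight rows, applying (3) to $\rho^{-1}(W)$ gives $|K|=|W|/|H_0|$. This is $24$, $48$ or $120$, in agreement with the table.

By (1), $K$ is a root system. It contains $L$, so it is polyhedral, and its size shows that it is congruent to the listed group $P\in\{\mathcal T,\mathcal O,\mathcal I\}$. Since $\rho$ is onto, every isometry has the form $x\mapsto ux\bar v$ or $x\mapsto u\bar x\bar v$. So $K=uP\bar v$. This is a coset of $uP\bar u$ that contains $1$, and hence $K=uP\bar u$.

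Finally, equivalent forms have congruent sets $L$ and isomorphic groups $H$. These data distinguish the entries of the table. This proves (a).

## 5. Irreducibility and coincidences

Put $Z=\operatorname{diag}(1,-1)$ and

$$V=\{tZ+M_x:t\in\mathbb R,\ x\in\mathbb H\}.$$

Make $V$ a Euclidean 5-space with squared norm $t^2+|x|^2$. Every $X\in V$ is Hermitian and satisfies $X^2=|X|^2I$. Hence unit vectors are unitary matrices, and for unit vectors $X,Y$ we have

$$XY+YX=2\langle X,Y\rangle I,\qquad XYX^{-1}=-s_X(Y).\tag{5}$$

Let $\Psi$ be the set of reflections of order two in $G(L,H)$. The only involution in $S$ is $-1$. So $\Psi$ consists of the $M_b$ with $b\in L$, together with $\pm Z$ when $|H|$ is even. Thus $\Psi\subset V$, and up to congruence

$$\Psi=L\quad(|H|\text{ odd}),\qquad \Psi=L\,\mathsf A_1\quad(|H|\text{ even}).\tag{6}$$

**Irreducibility.** A reducible subgroup of $U_2(\mathbb H)$ is conjugate to a diagonal group, so it has at most two reflections of order two. By (6), this leaves only $G(C_1,1)$ and $G(C_2,1)$. Both preserve the line through $(1,1)$. This completes (b).

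**The listed pairs are conjugate.** Each pair in (c) has the form $G(L,C_2)$, $G(L',1)$, with $L'$ congruent to $L\,\mathsf A_1$. The two groups are generated by their sets $\Psi$ and $\Psi'$. By (6), these are congruent root systems in $V$, so some product $s_{X_1}\cdots s_{X_r}$ maps $\Psi$ to $\Psi'$. By (5), conjugation by the unitary matrix $X_1\cdots X_r$ maps $\Psi$ to $\pm\Psi'=\Psi'$.

**There are no other isomorphisms.** We first recover $\Psi$ from the reflection group.

**Lemma 3.** *If two groups in the table are isomorphic as reflection groups, then their sets $\Psi$ and $\Psi'$ are congruent.*

*Proof.* Let $X,Y\in\Psi$ make an angle $\theta$. By (5), $(XY)^2-2\cos\theta\,XY+I=0$, so $XY$ has the same order as $e^{i\theta}$. In particular, $X\perp Y$ exactly when $XY$ has order four. The isomorphism therefore matches the components of $\Psi$ with those of $\Psi'$, where components are taken for the relation of non-orthogonality.

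By (6), each component $\Phi$ is of one of two kinds.

- It is a regular $m$-gon, where $m=1,2$ are allowed. It then generates a conjugate of $G(C_m,1)$, of order $2|\Phi|$.
- It is an irreducible polyhedral system. It then generates a group of order $2|W(\Phi)|>2|\Phi|$.

So the isomorphism preserves the kind of each component. Within each kind, $|\Phi|$ determines $\Phi$ up to congruence, since the eight irreducible polyhedral systems have different sizes. ∎

Now let $G(L,H)$ and $G(L',H')$ be isomorphic entries of the table. If $|H|\le2$, there are no reflections of order greater than two. If $|H|>2$, then $H\setminus\{\pm1\}$ generates $H$, so those reflections generate $H\times H$. After interchanging the two groups if necessary, we are therefore in one of two cases.

*Case 1: $|H|=|H'|$, and $H,H'$ are both abelian or both non-abelian.* By Lemma 3 and (6), $L$ and $L'$ are congruent, so the entries lie in the same row. The only different groups of equal order in one row are $C_{2n}$ and the non-abelian group $\mathcal D_{n/2}$. Hence the entries are equal.

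*Case 2: $H=C_2$ and $H'=1$.* By Lemma 3 and (6), $L'$ is congruent to $L\,\mathsf A_1$. Thus $L$ spans at most three dimensions. The rows with this property that allow $H=C_2$ are

$$\mathsf A_3,\qquad L_{n,1}\ (n\ge3\text{ odd}),\qquad C_{2n}\ (n\ge2),\qquad C_2.$$

Adding $\mathsf A_1$ gives $\mathsf A_3\mathsf A_1$, $L_{n,2}$, $L_{n,1}$ and $C_4$, respectively. These are the four items of (c), and the theorem is proved. ∎

## 6. Translation into Waldron's notation

**Polyhedral groups.** Waldron's $L^K_m$ is the polyhedral system in our table with $m$ roots and group $K$. For example, his generators $1,i,\zeta$ of $L_{12}^{\mathcal T}$ become simple roots of $\mathsf A_3$ when $\zeta$ is replaced by $-\zeta$. Our fifteen polyhedral entries are the fifteen rows of his Table 1. Item 1 of (c) is

$$G_{\mathcal T}(L_{12}^{\mathcal T},C_2)\cong G_{\mathcal O}(L_{14}^{\mathcal O},1).$$

**Dicyclic groups.** His systems for $\mathcal D_n$ are indexed by coprime divisors $a\le b$ of $n$. Setting $p=n/a$ and $q=n/b$ matches these with the pairs $p\ge q$ whose least common multiple is $n$. Then

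$$L^{(n)}_{(a,b)}=L_{p,q},\qquad d=\frac n{ab},\qquad \frac{pq}{d^2}=ab,\qquad G(n,a,b,r)=G(L_{p,q},C_r).$$

So our second and third rows are his Table 2. Item 2 of (c) is $G(n,1,n,2)\cong G(2n,2,n,1)$ for odd $n$. In both tables, his "base groups" are the double covers $\rho^{-1}(W)$.

**Equivalence.** Waldron takes $K$ up to conjugacy in $S$, and takes $L$ up to translation by its own elements and automorphisms of $K$. This gives the same classes as our definition.

Indeed, since $M_1\in G$, a conjugacy in $N$ can be taken to be diagonal. It sends $L$ to $uL\bar v=u(Lx^{-1})\bar u$, where $x\in L$ satisfies $ux\bar v=1$. This is a combination of his operations.

Conversely, his operations preserve $|L|$ and the isomorphism types of $K$ and $H$, and these separate our entries. For the dicyclic rows, note that $p+q$ and $n$ determine $d=\gcd(p+q,n)$ and $pq=dn$, and hence determine $p$ and $q$.
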